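\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pt}{\widetilde{P}}
\DeclareMathOperator{\sign}{sign}

\title[The numerical index of real $L_p$ spaces]{On the numerical index of real $L_p$ spaces beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $1<p<\infty$ and $p\neq2$, the real space $\ell_p^3$ has strictly smaller numerical index than $\ell_p^2$. Hence the conjectured value $M_p=\max_{0\leq s\leq1}|s^{p-1}-s|/(1+s^p)$ is not the numerical index of any real $L_p(\mu)$ space of dimension greater than two. This answers in the negative the real case of a question of Kadets, Mart\'{\i}n and Pay\'a. The proof carries the rotation of the plane to dimension three along a norm-one projection, and then perturbs it. We also show that the numerical index of $\ell_p^m$ is within $O(m^{-2})$ of that of $\ell_p$, uniformly in $p$, and that the conjectured value is correct up to a factor of two, and to first order as $p\to2$.
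\end{abstract}

\maketitle

\section{Introduction, notation, and previous work}

We begin with the notation needed to state the problem. Scalars are real unless we say otherwise. For a Banach space $X$, the symbols $S_X$, $X^*$ and $\mathcal{L}(X)$ stand for its unit sphere, its dual, and the space of bounded linear operators on it, and $\langle x,x^*\rangle$ is the value of $x^*\in X^*$ at $x\in X$. The \emph{numerical radius} of $T\in\mathcal{L}(X)$ and the \emph{numerical index} of $X$ are
\begin{align*}
\nu(T)&:=\sup\bigl\{|\langle Tx,x^*\rangle|\colon x\in S_X,\ x^*\in S_{X^*},\ \langle x,x^*\rangle=1\bigr\},\\
n(X)&:=\inf\bigl\{\nu(T)\colon T\in\mathcal{L}(X),\ \|T\|=1\bigr\}.
\end{align*}
Recall that $\nu(T^*)=\nu(T)$, so that $n(X^*)=n(X)$ when $X$ is reflexive. The survey \cite{KMP} contains the necessary background.

Throughout, $1<p<\infty$, $q=p/(p-1)$, and $\mu$ is an arbitrary positive measure. For $s\in\R$ we put $s^\#:=|s|^{p-1}\sign(s)$, and we apply this operation pointwise to functions. The only support functional of $f\in S_{L_p(\mu)}$ is $f^\#$, and therefore
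$$
\nu(T)=\sup\bigl\{|\langle Tf,f^\#\rangle|\colon f\in S_{L_p(\mu)}\bigr\}\qquad\bigl(T\in\mathcal{L}(L_p(\mu))\bigr).
$$
In particular, the rotation $R(x,y)=(-y,x)$ of $\ell_p^2$ has norm one and numerical radius
$$
M_p:=\max_{0\leq s\leq1}\frac{|s^{p-1}-s|}{1+s^p}.
$$
Since $R^*=-R$, we have $M_p=M_q$.

The problem of finding $n(L_p(\mu))$ goes back to the 1970 paper of Duncan, McGregor, Pryce and White \cite{DMPW}. In 2006, Kadets, Mart\'{\i}n and Pay\'a asked whether $n(\ell_p^2)=M_p$ in the real case \cite[Problem~2]{KMP}, and whether $n(\ell_p)=n(\ell_p^2)$ \cite[Problem~4]{KMP}, expecting the sequence $(n(\ell_p^m))_{m\geq2}$ to be constant. Together, the two questions predict that $n(\ell_p)=M_p$. The main results on the subject are the following, where $\kappa_p:=p^{-1/p}q^{-1/q}$.
\begin{enumerate}
\item The sequence $(n(\ell_p^m))_m$ is non-increasing, and its limit is the numerical index of every infinite-dimensional $L_p(\mu)$ space \cite{Ed,EK,EKA,MMPR}.
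\item In 2011, Mart\'{\i}n, Mer\'{\i} and Popov showed that $n(L_p(\mu))>0$ for $p\neq2$ \cite{MMP1}, and then that $n(L_p(\mu))\geq\kappa_pM_p/6$ \cite{MMP2}.
\item Mer\'{\i} and Quero proved that $n(\ell_p^2)=M_p$ for $6/5\leq p\leq6$ \cite{MQ1,MQ2}. In 2026, Chiclana obtained this equality for every $p$ \cite[Theorem~1.1]{Chi}.
\item For complex scalars, the value of $n(\ell_p^2)$ suggested in \cite[Problem~3]{KMP} was $\kappa_p$. Perelmuter has recently shown that the true value is smaller when $p\neq2$ \cite[Theorem~2.1]{Per}.
\end{enumerate}

So, for real scalars, the first half of the prediction is a theorem. Our main result says that the second half is false, already in dimension three.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $p\neq2$. If the real space $L_p(\mu)$ has dimension at least three, then
$$
n(L_p(\mu))\leq n(\ell_p^3)<M_p.
$$
\end{theorem}

Combining it with Chiclana's theorem, we answer the real case of \cite[Problem~4]{KMP} for every exponent.

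\begin{cor}\label{cor:main}
For real scalars and $1<p<\infty$, $p\neq2$, one has $n(\ell_p)<n(\ell_p^2)$. Moreover, $n(L_p(\mu))=M_p$ if and only if $L_p(\mu)$ is two-dimensional.
\end{cor}

We do not find a closed formula for $n(\ell_p)$, but the next two results locate it. The first one gives a rate for the convergence in item (1), and so it reduces the computation of $n(\ell_p)$, to any prescribed accuracy, to a problem on matrices of a size known in advance.

\begin{theorem}\label{thm:rate}
For every $1<p<\infty$, every measure $\mu$ and every $k\in\mathbb{N}$,
$$
n(L_p(\mu))\geq\Bigl(1-\frac{18}{k^2}\Bigr)\,n(\ell_p^{2k}).
$$
In particular, $0\leq n(\ell_p^{2k})-n(\ell_p)\leq18/k^2$.
\end{theorem}

The second one improves item (2) and limits the extent to which the prediction can fail.

\begin{theorem}\label{thm:lower}
Let $1<p<\infty$, $p\neq2$, and let $\mu$ be any measure.
\begin{enumerate}[(a)]
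\item $n(L_p(\mu))>M_p/2$.
\item There is an absolute constant $c$ such that $n(L_p(\mu))\geq M_p-c(p-2)^2$ for $3/2\leq p\leq3$. Consequently, as $p\to2$,
$$
n(\ell_p)=\gamma\,|p-2|+O\bigl((p-2)^2\bigr),\qquad
\gamma:=\max_{0<s\leq1}\frac{s\log(1/s)}{1+s^2}=0.331\ldots
$$
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} rests on two ingredients. The first one, in Section~\ref{sec:tools}, resembles the method by which Garc\'{\i}a, Maestre, Mart\'{\i}n and Rold\'an \cite{GMMR} treat the Bishop--Phelps--Bollob\'as property for numerical radius of compact operators on $C_0(L)$. They factor a norm-one projection as $P=i\circ\Pt$ through a finite-dimensional space, compress an operator $T$ to $\Pt Ti$, and bring an operator $S$ back as $iS\Pt$. The projection is chosen so that $P$ almost fixes given vectors while $P^*$ almost fixes given functionals. A version of this simultaneous approximation with control of the rank yields Theorem~\ref{thm:rate}. To keep the numerical radius on the way back, \cite[Lemma~2.1]{GMMR} assumes that $P$ is an absolute projection or that the compact numerical indices involved are equal to one. We show that averaging projections on $L_p(\mu)$ need neither assumption, provided that the diagonal of $S$ is treated separately.

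This allows us to extend the rotation to $\ell_p^3$ along a projection which is not absolute. The second ingredient, in Section~\ref{sec:example}, is a perturbation of size $\delta$ of this extension. For $p>2$, it raises the norm by an amount of order $\delta^q$, and the numerical radius by $O(\delta^2)$ only. Perelmuter's proof in \cite{Per} also perturbs the natural candidate and takes advantage of $q<2$. In the real plane no such perturbation exists, by item (3), and it is the passage to dimension three that makes one available. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{First ingredient: moving operators along norm-one projections}\label{sec:tools}

Let $f_1,\ldots,f_m\in S_{L_p(\mu)}$ have pairwise disjoint supports. We associate with them the operators $i\colon\ell_p^m\longrightarrow L_p(\mu)$ and $\Pt\colon L_p(\mu)\longrightarrow\ell_p^m$ given by
\begin{equation}\label{eq:iP}
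i(x):=\sum_{j=1}^m x_jf_j,\qquad \Pt(f):=\bigl(\langle f,f_j^\#\rangle\bigr)_{j=1}^m.
\end{equation}
Then $i$ is an isometric embedding, $\|\Pt\|=1$ by H\"older's inequality, and $\Pt i=\mathrm{Id}$. Hence $P:=i\Pt$ is a norm-one projection. The following fact is the compression step in the proof of \cite[Lemma~2.1]{GMMR}.

\begin{lemma}\label{lem:compress}
For every $T\in\mathcal{L}(L_p(\mu))$ one has $\nu(\Pt Ti)\leq\nu(T)$ and $\|\Pt Ti\|=\|PTP\|$.
\end{lemma}

\begin{proof}
As $\Pt^*(x^\#)=(ix)^\#$, we get $\langle\Pt Tix,x^\#\rangle=\langle T(ix),(ix)^\#\rangle$ for $x\in\ell_p^m$, which gives the inequality. The equality follows from $PTP=i(\Pt Ti)\Pt$ and $\Pt Ti=\Pt(PTP)i$.
\end{proof}

To go in the opposite direction we use random vectors. Let $S\in\mathcal{L}(\ell_p^m)$ have diagonal entries $d_1,\ldots,d_m$, and let $\xi=(\xi_1,\ldots,\xi_m)$ have independent coordinates with finite $p$-th moments. Expanding the matrix product, we obtain
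\begin{equation}\label{eq:indep}
\E\langle S\xi,\xi^\#\rangle=\langle S(\E\xi),\E\xi^\#\rangle+\sum_{j=1}^m d_j\bigl(\E|\xi_j|^p-\E\xi_j\,\E\xi_j^\#\bigr),
\end{equation}
where $\E\xi^\#$ always means $\E(\xi^\#)$. The left-hand side is at most $\nu(S)\,\E\|\xi\|^p$ in absolute value.

\begin{lemma}\label{lem:extend}
Let $A_1,\ldots,A_m$ be pairwise disjoint sets of finite positive measure, and let $i$ and $\Pt$ be associated with the functions $f_j=\mu(A_j)^{-1/p}\chi_{A_j}$. Given $S\in\mathcal{L}(\ell_p^m)$ with diagonal part $D=\operatorname{diag}(d_1,\ldots,d_m)$, define
$$
Tf:=i(S-D)\Pt f+\sum_{j=1}^m d_j\chi_{A_j}f\qquad\bigl(f\in L_p(\mu)\bigr).
$$
Then $\|T\|\geq\|S\|$ and $\nu(T)=\nu(S)$.
\end{lemma}

\begin{proof}
We have $Ti=iS$, and so $\Pt Ti=S$. Lemma~\ref{lem:compress} gives $\|T\|\geq\|S\|$ and $\nu(T)\geq\nu(S)$. Now fix $f\in S_{L_p(\mu)}$. Let $\xi_1,\ldots,\xi_m$ be independent, with $\xi_j$ distributed as the function $\mu(A_j)^{1/p}f$ on the probability space $(A_j,\mu/\mu(A_j))$. Then
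$$
\E\xi=\Pt f,\qquad\E\xi^\#=i^*(f^\#),\qquad\E|\xi_j|^p=\int_{A_j}|f|^p\,d\mu.
$$
By \eqref{eq:indep}, $\langle Tf,f^\#\rangle=\E\langle S\xi,\xi^\#\rangle$. Since $\E\|\xi\|^p\leq1$, this shows that $\nu(T)\leq\nu(S)$.
\end{proof}

The two lemmas recover item (1) of the introduction, in the form that we will use.

\begin{cor}[\cite{Ed,EK,EKA,MMPR}]\label{cor:transfer}
For every measure $\mu$, $n(L_p(\mu))\geq\inf_Nn(\ell_p^N)$. If $\dim L_p(\mu)\geq m$, then $n(L_p(\mu))\leq n(\ell_p^m)$.
\end{cor}

\begin{proof}
Given $T$ and $\eta>0$, pick simple functions $f\in S_{L_p(\mu)}$ and $f^*\in S_{L_q(\mu)}$ with $\langle Tf,f^*\rangle>\|T\|-\eta$. There are disjoint sets $A_1,\ldots,A_N$ of finite positive measure such that $f$ and $f^*$ are combinations of their characteristic functions. The associated projection satisfies $Pf=f$ and $P^*f^*=f^*$, so $\|PTP\|>\|T\|-\eta$. By Lemma~\ref{lem:compress}, $\nu(T)\geq n(\ell_p^N)(\|T\|-\eta)$, and the first assertion follows. If $\dim L_p(\mu)\geq m$, there are $m$ disjoint sets of finite positive measure, and Lemma~\ref{lem:extend} gives the second one.
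\end{proof}

The next result is a counterpart of \cite[Theorem~3.4]{GMMR} for one vector and one functional. Its point is that the rank of the projection depends on neither $N$ nor $p$.

\begin{prop}\label{prop:approx}
Let $u,g\in S_{\ell_p^N}$ and $k\in\mathbb{N}$. There is a projection $P=i\Pt$ on $\ell_p^N$, given by \eqref{eq:iP} with $m\leq2k$, such that
\begin{enumerate}[(i)]
\item $\|u-Pu\|\leq4/k$ and $\|g^\#-P^*g^\#\|\leq4/k$,
\item $\langle u-Pu,u^\#\rangle\leq1/k^2$ and $\langle g,g^\#-P^*g^\#\rangle\leq1/k^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Split $[-1,1]$ into $k$ disjoint intervals, on each of which the increasing function $r+r^\#$ has oscillation $4/k$. On each interval, the oscillations of $r$ and $r^\#$ are at most $4/k$ and their product is at most $4/k^2$. Since the covariance of two bounded random variables is at most a quarter of the product of their oscillations (Gr\"uss' inequality), $\operatorname{Cov}(r,r^\#)\leq1/k^2$ for every probability on such an interval.

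Discard the coordinates with $u_j=g_j=0$. Call $j$ of the first type if $|g_j|\leq|u_j|$, and put $r_j=g_j/u_j$. Otherwise call $j$ of the second type, and put $r_j=u_j/g_j$. Group the coordinates according to their type and to the interval containing $r_j$. This produces at most $2k$ non-empty classes. For a class $A$, let $f_A$ be the normalization of $u\chi_A$ (first type) or of $g\chi_A$ (second type), and let $\E_A$ be the mean on $A$ with weights $|f_A|^p$. For the projection associated with the vectors $f_A$ we have, on $A$,
\begin{align*}
u-Pu&=0, & g^\#-P^*g^\#&=(r^\#-\E_Ar^\#)\,u^\# &&\text{(first type)},\\
u-Pu&=(r-\E_Ar)\,g, & g^\#-P^*g^\#&=0 &&\text{(second type)}.
\end{align*}
This gives (i). Moreover, $\langle u-Pu,u^\#\rangle$ is the sum of the numbers $\|g\chi_A\|^p\operatorname{Cov}_A(r,r^\#)$ over the classes of the second type, so it is at most $1/k^2$. The classes of the first type give the other half of (ii) in the same way.
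\end{proof}

If $T\in\mathcal{L}(\ell_p^N)$ has norm one, there are $u,g\in S_{\ell_p^N}$ such that
\begin{equation}\label{eq:norming}
Tu=g\qquad\text{and}\qquad T^*g^\#=u^\#.
\end{equation}
Indeed, take a point $u$ at which $T$ attains its norm, and observe that $T^*g^\#$ is a support functional of $u$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We may suppose that $k^2>18$. By Corollary~\ref{cor:transfer}, it is enough to consider a norm-one operator $T$ on some $\ell_p^N$. Take $u,g$ as in \eqref{eq:norming} and $P$ as in Proposition~\ref{prop:approx}, and write $e=u-Pu$ and $e^*=g^\#-P^*g^\#$. Then
$$
\|PTP\|\geq\langle T(u-e),g^\#-e^*\rangle=1-\langle e,u^\#\rangle-\langle g,e^*\rangle+\langle Te,e^*\rangle\geq1-\frac{18}{k^2}.
$$
By Lemma~\ref{lem:compress}, $\nu(T)\geq(1-18/k^2)\,n(\ell_p^m)$ for some $m\leq2k$, and $n(\ell_p^m)\geq n(\ell_p^{2k})$ by Corollary~\ref{cor:transfer}.
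\end{proof}

\section{Second ingredient: a perturbation of the rotation in dimension three}\label{sec:example}

From now on $p>2$, and we write $M=M_p$ and
$$
\omega(x,y):=xy^\#-yx^\#\qquad(x,y\in\R).
$$
This is the value at $(x,y)$ of the form $\langle Rw,w^\#\rangle$, so $|\omega(x,y)|\leq M(|x|^p+|y|^p)$. We first describe the cases of equality.

\begin{lemma}\label{lem:scalar}
There is $t\in(0,1)$ such that the non-negative function
$$
h(y):=M(1+|y|^p)-\omega(1,y)\qquad(y\in\R)
$$
vanishes exactly at $-t$ and $1/t$, and $h''>0$ at both points. Moreover, $a:=t^{p-1}$ satisfies
\begin{equation}\label{eq:ta}
a+\frac1a=(p-1)\Bigl(t+\frac1t\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$, the function $h(-s)=M(1+s^p)-s+s^{p-1}$ has positive second derivative. It vanishes at a point $t\in(0,1)$ where the maximum defining $M$ is attained, and by strict convexity it has no other zero. Also, $h(0)=M>0$ and $h(y)=y^ph(-1/y)$ for $y>0$. Hence $1/t$ is the only positive zero, and $h''(1/t)=t^{4-p}h''(-t)>0$. Finally, the equalities $h(-t)=h'(-t)=0$ read $M(1+ta)=t-a$ and $pMta=t-(p-1)a$. Eliminating $M$ gives $t(1+a^2)=(p-1)a(1+t^2)$, which is \eqref{eq:ta}.
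\end{proof}

Let $X$ be the $L_p$ space of three points with masses $1$, $\frac12$, $\frac12$. It is isometrically isomorphic to $\ell_p^3$, and for $w=(x,y_1,y_2)\in X$ we have
$$
\|w\|^p=|x|^p+\tfrac12\bigl(|y_1|^p+|y_2|^p\bigr).
$$
Consider $i(x,y)=(x,y,y)$ and $\Pt(x,y_1,y_2)=(x,\frac{y_1+y_2}{2})$. The extension of $R$ provided by Lemma~\ref{lem:extend} is
$$
T_0:=iR\Pt,\qquad T_0w=\Bigl(-\frac{y_1+y_2}{2},\,x,\,x\Bigr).
$$
It has norm one and numerical radius $M$. More precisely,
\begin{equation}\label{eq:defect}
\Delta(w):=M\|w\|^p-\langle T_0w,w^\#\rangle=\frac12\sum_{j=1}^2\Bigl(M\bigl(|x|^p+|y_j|^p\bigr)-\omega(x,y_j)\Bigr)\geq0.
\end{equation}
We look for a perturbation that cannot be detected at the zeros of $\Delta$. Define
$$
\beta:=\frac{(1/t+t)(1/a-a)}{(1/t-t)(1/a+a)}
$$
and
$$
Bw:=\bigl(0,\ y_1-y_2-\beta(y_1+y_2),\ y_1-y_2+\beta(y_1+y_2)\bigr).
$$
Then
\begin{equation}\label{eq:b}
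b(w):=\langle Bw,w^\#\rangle=\tfrac12\bigl((y_1-y_2)(y_1^\#+y_2^\#)-\beta(y_1+y_2)(y_1^\#-y_2^\#)\bigr).
\end{equation}

\begin{lemma}\label{lem:growth}
There is a constant $C$, depending only on $p$, such that $b(w)^2\leq C\,\Delta(w)\|w\|^p$ for every $w\in X$.
\end{lemma}

\begin{proof}
Both sides get multiplied by $|\lambda|^{2p}$ when $w$ is replaced by $\lambda w$. As $S_X$ is compact, it suffices to find such a constant on a neighbourhood of each $w_0\neq0$. This is clear if $\Delta(w_0)>0$.

Suppose that $\Delta(w_0)=0$. The first coordinate of $w_0$ is not zero, because $\Delta(w)=M\|w\|^p$ when $x=0$. By homogeneity, we may restrict ourselves to the plane $x=1$, on which $\Delta(w)=\frac12(h(y_1)+h(y_2))$. By Lemma~\ref{lem:scalar}, $w_0=(1,z_1,z_2)$ with $z_1,z_2\in\{-t,1/t\}$, and there is $c>0$ such that
$$
\Delta(1,y_1,y_2)\geq c\bigl((y_1-z_1)^2+(y_2-z_2)^2\bigr)
$$
near $w_0$. Since $b$ is smooth near $w_0$, it only remains to check that $b(w_0)=0$. If $z_1=z_2$, this is evident from \eqref{eq:b}. If $(z_1,z_2)=(1/t,-t)$, then
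$$
2b(w_0)=(1/t+t)(1/a-a)-\beta(1/t-t)(1/a+a)=0.
$$
The last case follows because $b$ changes sign when $y_1$ and $y_2$ are interchanged.
\end{proof}

\begin{prop}\label{prop:perturb}
For $\delta>0$, the operator $T_\delta:=T_0+\delta B$ satisfies
$$
\nu(T_\delta)\leq M+\frac{C\delta^2}{4}\qquad\text{and}\qquad\|T_\delta\|\geq\bigl(1+(2\delta)^q\bigr)^{1/q},
$$
where $C$ is the constant in Lemma~\ref{lem:growth}.
\end{prop}

\begin{proof}
For $w\in S_X$, Lemma~\ref{lem:growth} gives
$$
\langle T_0w,w^\#\rangle+\delta|b(w)|\leq M-\Delta(w)+\delta\sqrt{C\Delta(w)}\leq M+\frac{C\delta^2}{4}.
$$
Replacing $x$ by $-x$ changes the sign of $\langle T_0w,w^\#\rangle$ and leaves $b(w)$ and $\|w\|$ unchanged. So the same bound holds for $|\langle T_0w,w^\#\rangle|+\delta|b(w)|$, and the first inequality follows.

For $\rho>0$, the vector $w=(1,\rho,-\rho)$ has norm $(1+\rho^p)^{1/p}$, and $T_\delta w=(1+2\delta\rho)(0,1,1)$. Therefore,
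\begin{equation*}
\|T_\delta\|\geq\sup_{\rho>0}\frac{1+2\delta\rho}{(1+\rho^p)^{1/p}}=\bigl(1+(2\delta)^q\bigr)^{1/q}.\qedhere
\end{equation*}
\end{proof}

The two ingredients can now be put together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is contained in Corollary~\ref{cor:transfer}. For the second one we may assume that $p>2$, since $n(\ell_p^3)=n(\ell_q^3)$ and $M_p=M_q$. By Proposition~\ref{prop:perturb},
$$
n(\ell_p^3)\leq\frac{M+C\delta^2/4}{(1+(2\delta)^q)^{1/q}}=M\Bigl(1-\frac{(2\delta)^q}{q}+O(\delta^2)\Bigr)\qquad(\delta\to0^+).
$$
As $q<2$ and $M>0$, the right-hand side is less than $M$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A one-dimensional space has numerical index $1>M_p$. In dimension two the index is $M_p$ by \cite[Theorem~1.1]{Chi}, and Theorem~\ref{thm:main} covers the remaining dimensions.
\end{proof}

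For $p=4$ the compactness argument can be replaced by polynomial identities.

\begin{example}
Let $p=4$. The identity
$$
\tfrac{\sqrt2}{4}(x^4+y^4)-\omega(x,y)=\tfrac{\sqrt2}{4}\bigl(y^2-\sqrt2\,xy-x^2\bigr)^2
$$
shows that $M=\sqrt2/4$ and $1/t-t=\sqrt2$, whence $\beta=5/3$. Put $Q_j=y_j^2-\sqrt2\,xy_j-x^2$, $\sigma=y_1+y_2$ and $\tau=y_1-y_2$. Then
\begin{align*}
\Delta(w)&=\tfrac M4\bigl((Q_1+Q_2)^2+(Q_1-Q_2)^2\bigr),\\
3b(w)&=\sigma\tau\,(Q_1+Q_2)-\sigma(2\sigma+\sqrt2\,x)(Q_1-Q_2).
\end{align*}
Since $\|w\|^4=x^4+(\sigma^4+6\sigma^2\tau^2+\tau^4)/16$, we have
$$
\sigma^2\tau^2+\sigma^2(2\sigma+\sqrt2\,x)^2\leq\sigma^2\tau^2+\tfrac{11}{2}\sigma^4+50x^4\leq88\|w\|^4.
$$
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:growth} holds with $C=352/(9M)$. For $\delta=1/432$ we obtain $\nu(T_\delta)<1.00042\,M$ and $\|T_\delta\|\geq(1+6^{-4})^{3/4}>1.00057$. Thus $n(\ell_4^3)<0.9999\,M_4$.
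\end{example}

\section{Lower estimates}\label{sec:lower}

We keep $p>2$, $M$, $t$ and $a$ as in the previous section. The idea is to test an operator on random vectors whose coordinates come from the cases of equality in Lemma~\ref{lem:scalar}. A related device appears in \cite[Section~2]{MMP2}, where a vector is written as an average of vectors of prescribed modulus.

Let $(u,g)\in\R^2$. Since $(u+tg)(g/t-u)=-(tu-g)(g+u/t)$, at least one of the following cases occurs. In each of them we define two random variables $\xi$ and $\zeta$.
\begin{itemize}
\item Case 1: $u$ lies between $-tg$ and $g/t$. Then $\zeta=g$, and $\xi$ takes the values $-tg$ and $g/t$, with $\E\xi=u$.
\item Case 2: $g$ lies between $-u/t$ and $tu$. Then $\xi=u$, and $\zeta$ takes the values $-u/t$ and $tu$, with $\E\zeta^\#=g^\#$.
\end{itemize}
When both cases occur, both definitions give $\xi=u$ and $\zeta=g$. We always have $\E\xi=u$ and $\E\zeta^\#=g^\#$. Write
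$$
W(u,g):=\E|\xi|^p+\E|\zeta|^p,\qquad V(u,g):=W(u,g)-u\,\E\xi^\#-g^\#\,\E\zeta,
$$
and
$$
\widehat W(u,g):=W(u,g)+W(u,-g),\qquad\widehat V(u,g):=V(u,g)-V(u,-g).
$$
Neither $W$ nor $V$ changes when $(u,g)$ is replaced by $(-u,-g)$. Hence $\widehat W$ is even and $\widehat V$ is odd in each variable. By Jensen's inequality, $\widehat W(u,g)\geq2(|u|^p+|g|^p)$.

\begin{lemma}\label{lem:master}
Let $T\in\mathcal{L}(\ell_p^N)$ have diagonal entries $d_j$, let $u,g\in\ell_p^N$, and put $e=Tu-g$ and $e^*=T^*g^\#-u^\#$. Let $\xi_\pm$ and $\zeta_\pm$ be random vectors with independent coordinates, the $j$-th ones being associated with $(u_j,\pm g_j)$ as above. Then
\begin{multline*}
\bigl(\nu(T)-M\bigr)\sum_j\widehat W(u_j,g_j)\\
\geq\sum_jd_j\widehat V(u_j,g_j)+\langle e,\E\xi_+^\#-\E\xi_-^\#\rangle+\langle\E\zeta_++\E\zeta_-,e^*\rangle.
\end{multline*}
\end{lemma}

\begin{proof}
Consider first scalars $u$ and $g$. By Lemma~\ref{lem:scalar}, $\omega(g,\xi)=M(|g|^p+|\xi|^p)$ in Case 1, and $\omega(\zeta,u)=M(|\zeta|^p+|u|^p)$ in Case 2. Taking expectations, we get in both cases
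$$
g\,\E\xi^\#+u^\#\,\E\zeta=M\,W(u,g)+ug^\#+gu^\#.
$$
Now apply \eqref{eq:indep} to $\xi_+$ and to $\zeta_+$, and add the results. Since $T(\E\xi_+)=g+e$ and $T^*(\E\zeta_+^\#)=u^\#+e^*$, the identity above yields
\begin{multline*}
\bigl(\nu(T)-M\bigr)\sum_jW(u_j,g_j)\\
\geq\langle u,g^\#\rangle+\langle g,u^\#\rangle+\sum_jd_jV(u_j,g_j)+\langle e,\E\xi_+^\#\rangle+\langle\E\zeta_+,e^*\rangle.
\end{multline*}
Replacing $(T,u,g)$ by $(-T,u,-g)$ turns $(d_j,e,e^*)$ into $(-d_j,-e,e^*)$ and changes the sign of the first two terms on the right. The sum of the two inequalities is the desired one.
\end{proof}

The contribution of the diagonal is controlled as follows.

\begin{lemma}\label{lem:variance}
With $\theta:=(1-t^2)/q<1$, one has $|\widehat V|\leq\theta\,\widehat W$ on $\R^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:ta} we may define $K:=1/a-(p-1)t=(p-1)/t-a$. In Case 1, with $\rho=u/g$,
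$$
W=|g|^p(p+K\rho),\qquad V=(p-1)|g|^p\bigl(1-\rho^2+(1/t-t)\rho\bigr),
$$
and in Case 2, with $z=g^\#/u^\#$,
$$
W=|u|^p\bigl(q-(q-1)Kz\bigr),\qquad V=(q-1)|u|^p\bigl(1-z^2-(1/a-a)z\bigr).
$$
Indeed, $W$ is affine in $\rho$ (respectively, in $z$), so it suffices to check its formula at the two endpoints. The number $V\geq0$ is the covariance of $\xi$ and $\xi^\#$ (respectively, of $\zeta$ and $\zeta^\#$), which is computed from the two-point distribution and \eqref{eq:ta}.

Put $\theta':=(1-a^2)/p$, so that $\theta'\leq\theta$ by Bernoulli's inequality. By symmetry and continuity we may suppose that $u,g>0$. If $u\leq tg$, then $\widehat W=2pg^p$ and
$$
\widehat V=2(p-1)(1/t-t)\rho g^p\leq\theta\,\widehat W.
$$
If $g\leq tu$, then $\widehat W=2qu^p$ and
$$
|\widehat V|=2(q-1)(1/a-a)zu^p\leq\theta'\,\widehat W.
$$
In the remaining range $\rho>t$ and $z>a$, the pair $(u,g)$ is in Case 1, the pair $(u,-g)$ is in Case 2, and
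$$
\widehat W=g^p(p+q\rho^p+qK\rho)=u^p(q+pz^q+qKz).
$$
The function $\theta(p+q\rho^p+qK\rho)-(p-1)\bigl(1-\rho^2+(1/t-t)\rho\bigr)$ is convex for $\rho>0$ and vanishes at $\rho=t$. Its derivative there is
$$
(p-1)\bigl((1-t^2)(1/t+a)-(1/t-3t)\bigr)>0.
$$
Hence $V(u,g)\leq\theta\,\widehat W$. Likewise, $\theta'(q+pz^q+qKz)-(q-1)\bigl(1-z^2+(1/a-a)z\bigr)$ is convex for $z>0$ and vanishes at $z=a$, with derivative
$$
(q-1)\bigl((1-a^2)(1/a+t)-(1/a-3a)\bigr)>0.
$$
Hence $V(u,-g)\leq\theta'\,\widehat W$. As both values of $V$ are non-negative, their difference is at most $\theta\,\widehat W$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By duality and Corollary~\ref{cor:transfer}, it suffices to estimate $\nu(T)$ for $p>2$ and a norm-one operator $T$ on $\ell_p^N$. Choose $u$ and $g$ as in \eqref{eq:norming}.

(a) Here $e=0$ and $e^*=0$, so Lemmas~\ref{lem:master} and~\ref{lem:variance} give
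\begin{equation}\label{eq:diag}
\nu(T)\geq M-\theta\max_j|d_j|.
\end{equation}
Since $|d_j|\leq\nu(T)$, we conclude that $n(L_p(\mu))\geq M/(1+\theta)>M/2$.

(b) Let $\eps=p-2\in(0,1]$. All the implied constants below are absolute. Writing $t=\exp(-\lambda)$, equation \eqref{eq:ta} becomes $\cosh((1+\eps)\lambda)=(1+\eps)\cosh\lambda$. By the convexity of $\cosh$, $\lambda\tanh\lambda\leq1$, and so $1/t\leq8$. We will use repeatedly that
\begin{equation}\label{eq:nearlinear}
s^\#=s+O(\eps)\qquad(|s|\leq8).
\end{equation}
In particular, $M=O(\eps)$. We may assume that $\nu(T)\leq M$.

\noindent\emph{Claim.} For $x,y\in\ell_p^N$ of norm at most $2$,
$$
\langle x,y^\#\rangle=\langle y,x^\#\rangle+O(\eps)\qquad\text{and}\qquad\langle Tx,y^\#\rangle=-\langle Ty,x^\#\rangle+O(\eps).
$$
The first assertion follows from the bound on $\omega$. For the second one, \eqref{eq:nearlinear} and homogeneity show that the coordinates of $r:=(x+y)^\#-x^\#-y^\#$ are $O(\eps)\max\{|x_j|,|y_j|\}^{p-1}$. Thus $\|r\|_q=O(\eps)$, and
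\begin{multline*}
\langle Tx,y^\#\rangle+\langle Ty,x^\#\rangle\\
=\langle T(x+y),(x+y)^\#\rangle-\langle Tx,x^\#\rangle-\langle Ty,y^\#\rangle-\langle T(x+y),r\rangle=O(\eps).
\end{multline*}

By the claim and \eqref{eq:norming}, for every unit vector $y$ we have
$$
\langle Tg,y^\#\rangle=-\langle y,u^\#\rangle+O(\eps)=-\langle u,y^\#\rangle+O(\eps),
$$
that is, $\|Tg+u\|=O(\eps)$. For $\varphi\in[0,2\pi]$, put
$$
u_\varphi:=u\cos\varphi+g\sin\varphi,\qquad g_\varphi:=-u\sin\varphi+g\cos\varphi.
$$
Then $\|Tu_\varphi-g_\varphi\|=O(\eps)$ and $\|Tg_\varphi+u_\varphi\|=O(\eps)$. Using the claim again, for every unit vector $y$,
$$
\langle Ty,g_\varphi^\#\rangle=-\langle Tg_\varphi,y^\#\rangle+O(\eps)=\langle y,u_\varphi^\#\rangle+O(\eps),
$$
so $\|T^*g_\varphi^\#-u_\varphi^\#\|_q=O(\eps)$.

We apply Lemma~\ref{lem:master} to $(u_\varphi,g_\varphi)$, and we have just seen that $e$ and $e^*$ have norm $O(\eps)$. The vectors paired with them are small too. Indeed, for scalars with $\max\{|u|,|g|\}=1$, the variables $\xi_\pm$ and $\zeta_\pm$ are bounded by $8$, so \eqref{eq:nearlinear} gives $\E\xi_\pm^\#=u+O(\eps)$ and $\E\zeta_\pm=\pm g^\#+O(\eps)$. By homogeneity, the vectors in the lemma satisfy
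$$
\|\E\xi_+^\#-\E\xi_-^\#\|_q=O(\eps)\qquad\text{and}\qquad\|\E\zeta_++\E\zeta_-\|_p=O(\eps).
$$
Therefore, for an absolute constant $c$,
$$
\bigl(\nu(T)-M\bigr)\sum_j\widehat W(u_{\varphi,j},g_{\varphi,j})\geq\sum_jd_j\widehat V(u_{\varphi,j},g_{\varphi,j})-c\eps^2.
$$
Now we average over $\varphi$. The point $(u_{\varphi,j},g_{\varphi,j})$ runs uniformly over a circle centred at the origin, and $\widehat V$ is odd in its second variable, so the sum on the right has mean zero. By Jensen's inequality, $|u_{\varphi,j}|^p$ and $|g_{\varphi,j}|^p$ have mean at least $2^{-p/2}|u_j|^p$, so the sum on the left has mean at least $4\cdot2^{-3/2}>1$. It follows that $\nu(T)\geq M-c\eps^2$.

For $3/2\leq p<2$ we pass to $q$ and use that $q-2\leq2(2-p)$. The asymptotic formula follows from this estimate, Theorem~\ref{thm:main}, and the Taylor expansion $M_p=\gamma|p-2|+O((p-2)^2)$.
\end{proof}

\begin{remark}
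By \eqref{eq:diag}, a matrix $T$ with $\nu(T)<M_p\|T\|$ must have a non-zero diagonal entry. So the diagonal of the perturbation $B$ in Section~\ref{sec:example} cannot be dispensed with. We do not know whether the sequence $(n(\ell_p^m))_m$ is eventually constant.
\end{remark}

\end{document}
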